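\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\op}{\operatorname}
\newcommand{\Map}{\op{Map}}

\newtheorem{Thm}{Theorem}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{Power maps and the string coproduct of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Naef's theorem that the string coproduct distinguishes $L(1,7)$ from $L(2,7)$, is expressed by the Reidemeister torsion, and changes by the Dennis trace of the Whitehead torsion. The idea is to replace a homotopy equivalence by a power map $(z_1,z_2)\mapsto(z_1^m,z_2^n)$. The failure of homotopy invariance then comes down to counting circles, and the transformation formula to the Leibniz rule.
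\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed oriented $n$-manifold and $LM=\Map(S^1,M)$. The homology of $LM$ carries the string product of Chas and Sullivan \cite{CS},
$$
\star\colon H_\bullet(LM\times LM)\to H_{\bullet-n}(LM),
$$
and the string coproduct of Sullivan and Goresky--Hingston \cite{Sullivan,GH},
$$
\Delta\colon H_\bullet(LM,M)\to H_{\bullet-n+1}(LM\times LM,\ M\times LM\cup LM\times M).
$$
An orientation-preserving homotopy equivalence $f$ respects the product \cite{CKS}. Naef \cite{Naef} proved that it need not respect the coproduct. His theorem has three parts. The coalgebras of the homotopy equivalent lens spaces $L(1,7)$ and $L(2,7)$ are not isomorphic. For $M=L(k,7)$ the coproduct on $H_3(LM)$ is given, modulo the image of the torsion subgroup, by the logarithmic derivative of the Reidemeister torsion. In the same quotient one has
\begin{equation}
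\label{eqn:transf}
\Delta f_*(x)=f_*\Delta(x)+f_*(x\star d\log\tau(f)),
\end{equation}
and the last term determines the Dennis trace $d\log\tau(f)$ of the Whitehead torsion. For one class he also checks \eqref{eqn:transf} without the quotient. In this note we prove all three parts, with any odd prime $p$ in place of $7$ (Propositions \ref{prop:kernel}, \ref{prop:R} and \ref{prop:Wh}, respectively). We obtain \eqref{eqn:transf} on all of $H_3(LM)$, with no quotient.

The closest earlier proofs are those of \cite{Naef} and of Naef--Rivera--Wahl \cite{NRW}, who treat all three-dimensional lens spaces. Both rest on determining $H_3(LM)$ and computing the coproduct of generators given by circle actions. Sumoto \cite{Sumoto} applies the same computation to the string cobracket. By much heavier methods, Naef--Safronov \cite{NS} have proved \eqref{eqn:transf} for all closed oriented manifolds, and Kenigsberg--Porcelli \cite{KP} a variant of it. None of these theorems is used below. We do take from \cite{Naef} the use of the torus action, of the evaluation fibration and of $1$-forms, and Proposition \ref{prop:cop} is a rederivation of his formula.

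The main simplification is that we never follow a family of loops through $f$ itself. Precomposed with a suitable power map, $f$ becomes homotopic to another power map, and power maps visibly act on our families. Non-invariance then follows from the inequality $4<5$ (Example \ref{ex:count}), with no knowledge of $H_3(LM)$, no spectral sequence and no signs. If the degree of the power map is $1$ modulo $p^2$, then \eqref{eqn:transf} is the Leibniz rule. This one step replaces both the calculation in an auxiliary rational algebra and the obstruction theory on $S^1\times M$ in \cite{Naef}. A second simplification is to rotate the two coordinates one after the other, and to discard at the outset the self-intersections that split off a contractible loop. (Discarding the fixed point classes that meet the ends of a homotopy is familiar from Geoghegan--Nicas \cite{GN}.) This removes the coprimality conditions, the transversality at the ends of the loops and the blow-ups.

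We begin with the families of loops and the power maps. We then compute the coproduct, deduce non-invariance, and read off the Reidemeister torsion and the kernel of $\Delta$. The Whitehead torsion comes last. The appendix unwinds the notation $x\star d\log\tau(f)$.

\tableofcontents

\section{Lens spaces}
Fix an odd prime $p$ and integers $k,r$ with $kr\equiv1 \bmod p$, and put $\zeta^s=\exp(2\pi\sqrt{-1}\,s/p)$ for $s\in\R$. The torus $T=S^1\times S^1$ acts coordinatewise on $S^3\subset\C^2$. Let $G\subset T$ be generated by $t=(\zeta,\zeta^k)$, and let $M=L(k,p)=S^3/G$, so that $\pi_1(M)=H_1(M)=G$. An element $a=(a_1,a_2)$ of $G$ is determined by either of its coordinates. Let $g_i$ be the element with $i$-th coordinate $\zeta$, that is,
$$
g_1=t,\qquad g_2=t^r.
$$
These are the classes of the circles $C_1=\{z_2=0\}$ and $C_2=\{z_1=0\}$ in $M$, where $C_i$ is oriented by $\arg z_i$.

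Let $M'=S^3/G'=L(k',p)$ be a second lens space. We use the classical description of maps $M\to M'$, see \cite{Olum} or \cite[\S29]{Cohen}.
\begin{itemize}
\item[$(*)$] The maps inducing a given isomorphism $G\to G'$ are classified up to homotopy by their degree. The degrees that occur form one residue class modulo $p$, and a map of degree $1$ is a homotopy equivalence.
\end{itemize}

\subsection{Homology}
For $g\in G$ let $L_gM$ be the space of loops in the class $g$. Evaluation at $0$ is a fibration $L_gM\to M$ whose fibre is homotopy equivalent to the simply connected space $\Omega S^3$. Hence $H_1(L_gM)=G$. Writing $a\,\frac{db}{b}$ for the class $b\in G=H_1(L_aM)$ identifies $H_1(LM)$ with the module of K\"ahler forms of $\Z[G]$,
$$
\Omega^1=\F[G]\,\frac{dt}{t}.
$$
Evaluation also gives a map $\deg\colon H_3(L_gM)\to H_3(M)=\Z$.

Let $\alpha,\beta\ge0$ be integers with $\beta\equiv k\alpha \bmod p$, so that
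$$
g:=(\zeta^\alpha,\zeta^\beta)=g_1^\alpha=g_2^\beta\in G.
$$
Join $1$ to $g$ in $T$ by turning one coordinate at a time:
$$
\lambda(s)=
\begin{cases}
(\zeta^{2s\alpha},1) & 0\le s\le\frac12,\\
(\zeta^{\alpha},\zeta^{(2s-1)\beta}) & \frac12\le s\le1.
\end{cases}
$$
Let $\sigma_{\alpha,\beta}\colon M\to L_gM$ send $z$ to the loop $s\mapsto\lambda(s)z$. The image $[\sigma_{\alpha,\beta}]\in H_3(L_gM)$ of the fundamental class has degree $1$.

For positive integers $m,n$ consider the power map
$$
P_{m,n}\colon S^3\to S^3,\qquad (z_1,z_2)\mapsto\frac{(z_1^m,z_2^n)}{|(z_1^m,z_2^n)|}.
$$
It has degree $mn$ and is equivariant along the endomorphism $(a_1,a_2)\mapsto(a_1^m,a_2^n)$ of $T$. If this endomorphism carries $G$ onto $G'$, then $P_{m,n}$ descends to a map $M\to M'$ of degree $mn$. It sends the loop $\sigma_{\alpha,\beta}(z)$ to the loop $\sigma_{m\alpha,n\beta}(P_{m,n}(z))$, and so
\begin{equation}
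\label{eqn:power}
(P_{m,n})_*[\sigma_{\alpha,\beta}]=mn\,[\sigma_{m\alpha,n\beta}].
\end{equation}

\subsection{String coproduct}
\subsubsection{Definition of the string coproduct}
We use the definition of Hingston--Wahl \cite{HW}; see \cite{NRW} for its equivalent forms. Given a cycle $x$ in $LM$, cap $x\times[0,1]$ with the pullback of the Thom class of the diagonal under
$$
e\colon LM\times[0,1]\to M\times M,\qquad(\gamma,s)\mapsto(\gamma(0),\gamma(s)).
$$
The result lies in the open set where $\gamma(s)$ is close to $\gamma(0)$. There one joins these two points by a short geodesic and cuts $\gamma$ into two loops with a common base point. This gives $\Delta x$.

The constant loops carry $H_0$ and $H_1$ of the component of contractible loops. By the K\"unneth formula, the coproduct of a class in $H_3(L_gM)$ therefore lies in
$$
\bigoplus_{a\ne1,g}H_1(L_aM\times L_{a^{-1}g}M)=\bigoplus_{a\neq 1,g}G\times G.
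$$
Since the two loops share their base point, the component with index $a$ has the form $(b_a,b_a)$. We lose nothing by recording the coproduct as
$$
\sum_{a\ne1,g}a\,\frac{db_a}{b_a}\ \in\ \Omega^1_g:=\Omega^1\Big/\Big(\F\,\frac{dt}{t}+\F\,g\,\frac{dt}{t}\Big).
$$
This identification is natural for homotopy equivalences. In \cite{Naef} the element $t^j\frac{dt}{t}\in\Omega^1_{t^l}$ is written $t^jt_2^{l-j}\frac{dt}{t}$.

Now let $\sigma\colon M\to L_gM$ be a section of the evaluation map. Its self-intersection locus
$$
V=\{(z,s)\in M\times[0,1]\mid\sigma(z)(s)=z\}
$$
is the disjoint union of compact sets $V_a$, where $a\in G$ is the class of the loop $\sigma(z)|_{[0,s]}$. The component of $\Delta[\sigma]$ with index $a$ only involves a neighbourhood of $V_a$. The ends $s=0,1$ lie in $V_1$ and $V_g$, and these two sets play no role. Let $a\ne1,g$, and suppose that $e\circ(\sigma\times\op{id})$ is smooth and transverse to the diagonal near $V_a$. Then the Thom class pulls back to that of the normal bundle of the closed $1$-manifold $V_a$, and the cap product is $[V_a]$. Thus $b_a$ is the image of $[V_a]$ in $H_1(M)$.

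\subsubsection{String coproduct on $L(k,p)$}
For $\sigma=\sigma_{\alpha,\beta}$ the set $V_a$ is given by the equation $\lambda(s)z=az$ in $S^3$. Let $a\ne1,g$, so that $a_2\ne1$ and $a_1\ne\zeta^\alpha$.
\begin{itemize}
\item On the first half of the path, $\lambda=(\zeta^u,1)$ with $0\le u\le\alpha$. As $a_2\ne1$, the equation forces $z_2=0$. It then says that $u$ is an integer $j$ with $g_1^j=a$, and necessarily $0<j<\alpha$.
\item On the second half, $\lambda=(\zeta^\alpha,\zeta^u)$ with $0\le u\le\beta$. As $a_1\ne\zeta^\alpha$, the equation forces $z_1=0$. It then says that $u$ is an integer $j$ with $g_2^j=a$, and necessarily $0<j<\beta$.
\end{itemize}
So $V_a$ consists of one copy of $C_1$ or $C_2$ for each such $j$. Near $C_i$ use the coordinates $(\arg z_i,w)\in\R\times\C$, where $w$ is the other complex coordinate. They define the same orientation for $i=1$ and $i=2$, because exchanging $z_1$ and $z_2$ preserves the orientation of $S^3$. In these coordinates the difference of $\lambda(s)z$ and $az$ is
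$$
\Big(\frac{2\pi}{p}(u-j),\ cw\Big),\qquad\text{where $c=1-a_2$ for $i=1$ and $c=\zeta^\alpha-a_1$ for $i=2$.}
$$
Multiplication by $c\neq0$ is an orientation-preserving automorphism of $\C$. Hence all the circles are cut out transversally and count with the same sign. That sign is the overall sign convention for $\Delta$, and as in \cite{Naef} we take it to be $+$. Each copy of $C_i$ thus contributes $g_i^j\frac{dg_i}{g_i}$.

For $h\in G$ write $[n]_h=1+h+\dots+h^{n-1}$. Since the terms with $g_i^j\in\{1,g\}$ vanish in $\Omega^1_g$, we have proved the following.

\begin{Prop}
\label{prop:cop}
In $\Omega^1_g$ we have
$$
\Delta[\sigma_{\alpha,\beta}]=\sum_{0<j<\alpha}g_1^j\,\frac{dg_1}{g_1}+\sum_{0<j<\beta}g_2^j\,\frac{dg_2}{g_2}=[\alpha]_{g_1}\,dg_1+[\beta]_{g_2}\,dg_2 .
$$
\end{Prop}

This already shows that the coproduct is not homotopy invariant.

\begin{Ex}
\label{ex:count}
The map $P_{2,4}\colon L(1,7)\to L(2,7)$ has degree $8$. By $(*)$ there is a homotopy equivalence $f$ of degree $1$ with the same effect on $\pi_1$, and $f\circ P_{1,8}\simeq P_{2,4}$. Applying both sides to $[\sigma_{1,1}]$ gives $8f_*[\sigma_{1,8}]=8[\sigma_{2,4}]$ by \eqref{eqn:power}. The target of $\Delta$ is killed by $7$, so
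$$
\Delta f_*[\sigma_{1,8}]=\Delta[\sigma_{2,4}].
$$
The right side comes from $1+3$ circles, so it has at most four non-zero components. But $\Delta[\sigma_{1,8}]=(t^2+\dots+t^6)\frac{dt}{t}$ has five, and hence so does its image under $f_*$. Therefore $\Delta f_*\ne f_*\Delta$.
\end{Ex}

\subsection{Relation to Reidemeister and Whitehead torsion}
For the finer statements we need to know that our classes generate. Let $K_g\subset H_3(L_gM)$ be the kernel of $\deg$, and let $\Sigma\in\Z[G]$ be the sum of all group elements.

\begin{Lem}
\label{lem:gen}
The coproduct maps $K_g$ isomorphically onto the line $\F\,\Sigma\frac{dt}{t}\subset\Omega^1_g$. The classes $[\sigma_{\alpha,\beta}]$ with $g_1^\alpha=g_2^\beta=g$ generate $H_3(L_gM)\cong\Z\oplus\Z/p$, and they depend on $\beta$ only modulo $p^2$.
\end{Lem}
\begin{proof}
The homology of $\Omega S^3$ is $\Z$ in even degrees and $0$ in odd degrees, and $G$ acts trivially on it since $p$ is odd. So in total degree $3$ the Serre spectral sequence of $L_gM\to M$ has only the terms $E^2_{3,0}=H_3(M)$ and $E^2_{1,2}=H_1(M)$, which gives $|K_g|\le p$. By Proposition \ref{prop:cop}, the element $[\sigma_{\alpha,\beta+p}]-[\sigma_{\alpha,\beta}]$ of $K_g$ has coproduct $r\Sigma\frac{dt}{t}$. This is non-zero in $\Omega^1_g$ since $p>2$. Hence the element has order $p$ and generates $K_g$, and $\Delta$ is injective on $K_g$. By injectivity the element does not depend on $\beta$, which gives the last claim.
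\end{proof}

In the convention of \cite{Naef}, the Reidemeister torsion of $M$ is
$$
R=(g_1-1)(g_2-1)=(t-1)(t^r-1)\in\Z[G]/(\Sigma)\cong\Z[\zeta],
$$
up to a factor in $\pm G$, see \cite[\S12]{Milnor}. For $g\in G$ put
$$
(g-1)\,d\log R:=\frac{g-1}{g_1-1}\,dg_1+\frac{g-1}{g_2-1}\,dg_2 .
$$
The two quotients exist in $\Z[G]$ and are unique up to multiples of $\Sigma$, so this is a well-defined element of $\Omega^1_g/\Delta(K_g)$. For the quotients we may take $[\alpha]_{g_1}$ and $[\beta]_{g_2}$. Proposition \ref{prop:cop} thus takes the following form.

\begin{Prop}
\label{prop:R}
For every $x\in H_3(L_gM)$,
$$
\Delta x=\deg(x)\,(g-1)\,d\log R\qquad\text{in }\Omega^1_g/\Delta(K_g).
$$
With the variable $t_2$ restored, this is the map $t^l\mapsto(t^l-t_2^l)\,d\log\big((t-t_2)(t^r-t_2^r)\big)$.
\end{Prop}

Next we find the kernel of $\Delta$ on $H_3(LM,M)\otimes\F$. Different $g$ have independent targets, so we treat them separately. For $g=1$ the relative group is $K_1$, on which $\Delta$ is injective. For $g\ne1$ choose $0<\alpha,\beta<p$. By Lemma \ref{lem:gen} the kernel is a line if $\Delta[\sigma_{\alpha,\beta}]$ is a multiple of $\Sigma\frac{dt}{t}$, and is zero otherwise. As a function of $a$ in the $(p-2)$-element set $G\setminus\{1,g\}$, the coefficient of $a\frac{dt}{t}$ in $\Delta[\sigma_{\alpha,\beta}]$ is
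$$
\chi_1+r\chi_2,
$$
where $\chi_1$ and $\chi_2$ are the indicator functions of $\{g_1,\dots,g_1^{\alpha-1}\}$ and $\{g_2,\dots,g_2^{\beta-1}\}$. We must decide when it is constant.

Suppose $k\not\equiv\pm1$. Then $0,1,r,1+r$ are distinct in $\F$, so $\chi_1$ and $\chi_2$ would both have to be constant. This means $\alpha,\beta\in\{1,p-1\}$, which contradicts $\beta\equiv k\alpha$. Suppose instead $k=1$. Then the function is $2\chi_1$, which is constant exactly for $g=t^{\pm1}$. These two components contain the Hopf families $z\mapsto(s\mapsto\zeta^{\pm s}z)$. They have degree $1$ and no self-intersections for $0<s<1$, so they span the kernel. We arrive at the following.

\begin{Prop}
\label{prop:kernel}
If $k\not\equiv\pm1 \bmod p$, the coproduct is injective on $H_3(LM,M)\otimes\F$. If $k=1$, its kernel is two-dimensional, spanned by the two Hopf families. In particular, the string coproduct coalgebra of $L(1,7)$ is not isomorphic to that of $L(2,7)$.
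\end{Prop}

\begin{Rem}
The statement about the kernel in \cite{Naef} is to be read modulo $7$, since the target of $\Delta$ is finite. The arXiv version lists only the positive Hopf family $[\rho_{1,0}]$. Its reverse lies in the kernel as well, which does not affect the conclusion.
\end{Rem}

\subsubsection{Whitehead torsion}
Let $f\colon M\to M'$ be a homotopy equivalence of degree $1$, and let $h_1,h_2\in G'$ be the classes of the two coordinate circles of $M'$. Choose $m,n>0$ with
$$
f_*(g_1)=h_1^m,\qquad f_*(g_2)=h_2^n.
$$
Then $f_*(a)=(a_1^m,a_2^n)$ for all $a\in G$, as one sees by checking the $i$-th coordinate on the generator $g_i$. So $P_{m,n}$ descends to a map $M\to M'$ that agrees with $f$ on $\pi_1$, and $mn\equiv1\bmod p$ by $(*)$. Adding a multiple of $p$ to $n$, we arrange that
$$
mn\equiv1 \bmod p^2 .
$$

\begin{Lem}
\label{lem:f}
$f_*[\sigma_{\alpha,\beta}]=[\sigma_{m\alpha,n\beta}]$.
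\end{Lem}
\begin{proof}
By $(*)$ we have $f\circ P_{1,mn}\simeq P_{m,n}$, so \eqref{eqn:power} gives $mn\,f_*[\sigma_{\alpha,mn\beta}]=mn\,[\sigma_{m\alpha,n\beta}]$. By Lemma \ref{lem:gen} we may cancel the factor $mn$ and replace $mn\beta$ by $\beta$.
\end{proof}

From now on identify $G$ with $G'$ through $f_*$, and let $\varepsilon$ denote the augmentation. Recall that $\op{Wh}(G)=\Z[G]^\times/\pm G$, and that the Whitehead torsion is the ratio of the Reidemeister torsions \cite{Milnor,Cohen}. In the convention of \cite{Naef}, this says that $\tau(f)$ is represented by a unit $\tau$ with $R'=\tau R$ in $\Z[G]/(\Sigma)$. Its Dennis trace is the class of $d\log\tau=\tau^{-1}d\tau$ in $\Omega^1/\F\frac{dt}{t}=H_1(LM,M)$.

We have $R=vR'$ with $v=[m]_{h_1}[n]_{h_2}$. Since $\Z[G]/(\Sigma)$ is a domain, $\tau v=1+c\Sigma$ for some $c\in\Z$. Applying $\varepsilon$ gives $\pm mn=1+cp$. As $mn\equiv1\bmod p^2$, the sign is $+$ and $p$ divides $c$. Hence
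\begin{equation}
\label{eqn:tau}
\tau^{-1}=[m]_{h_1}[n]_{h_2}\qquad\text{in }\F[G].
\end{equation}
In particular both factors are units of $\F[G]$. Now apply the Leibniz rule to $g_1-1=(h_1-1)[m]_{h_1}$ and multiply by $[\alpha]_{g_1}$. Since $[\alpha]_{g_1}[m]_{h_1}=[m\alpha]_{h_1}$ and $(h_1-1)[m\alpha]_{h_1}=g-1$, the result is
$$
[\alpha]_{g_1}\,dg_1=[m\alpha]_{h_1}\,dh_1+(g-1)\,d\log[m]_{h_1}.
$$
Add the same identity for $g_2$. By Proposition \ref{prop:cop}, Lemma \ref{lem:f} and \eqref{eqn:tau}, the sum reads
$$
f_*\Delta[\sigma_{\alpha,\beta}]=\Delta f_*[\sigma_{\alpha,\beta}]-(g-1)\,d\log\tau .
$$
The classes $[\sigma_{\alpha,\beta}]$ generate, so this proves the first assertion below.

\begin{Prop}
\label{prop:Wh}
For every homotopy equivalence $f\colon L(k,p)\to L(k',p)$ of degree $1$ and every $x\in H_3(L_gM)$, formula \eqref{eqn:transf} holds. That is,
$$
\Delta f_*(x)=f_*\Delta(x)+\deg(x)\,(g-1)\,d\log\tau(f)\qquad\text{in }\Omega^1_g .
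$$
The correction terms of two elements of $\op{Wh}(G)$ agree for all $x$ exactly when their Dennis traces agree. This remains true if the correction terms are only compared modulo $\Delta(K_g)$.
\end{Prop}
\begin{proof}
The correction term is additive in $\tau$. It depends only on the Dennis trace, since $(g-1)\frac{dt}{t}=0$ in $\Omega^1_g$. Conversely, let $\tau\in\Z[G]^\times$ be a unit whose correction term for $g=t$ vanishes modulo $\Delta(K_t)$, so that
$$
(t-1)\,d\log\tau=(c_0+c_1t+c_2\Sigma)\frac{dt}{t},\qquad c_i\in\F .
$$
We must show that its Dennis trace is zero. Applying $\varepsilon$ gives $c_0=-c_1$. After multiplying $\tau$ by $\pm t^{-c_1}$ we may thus assume that $\varepsilon(\tau)=1$ and $(t-1)\,d\tau=c_2\Sigma\,dt$. Expand $\tau$ in powers of $t-1$ in $\F[G]$, where $\Sigma=(t-1)^{p-1}$. The coefficients of $(t-1)^j$ must vanish for $0<j<p-1$. Hence
$$
\tau=1+b\Sigma+pw\qquad\text{with } b\in\Z,\ w\in\Z[G],\ \varepsilon(w)=-b.
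$$
We finish with a standard argument on cyclotomic units. The unit $1+pw(\zeta)$ of $\Z[\zeta]$ has norm $\pm1$, and this norm is congruent to $1+p\op{Tr}w(\zeta)$ modulo $p^2$. So $p$ divides $\op{Tr}w(\zeta)$. Every power of $\zeta$ has trace $\equiv-1\bmod p$, so $\op{Tr}w(\zeta)\equiv-\varepsilon(w)=b$. Therefore $\tau=1$ in $\F[G]$, and $d\log\tau=0$.
\end{proof}

\subsection{More details on the example}
Take $M=L(1,7)$ and $M'=L(2,7)$, and let $t$ now denote the preferred generator of $G'$, so that $h_1=t$ and $h_2=t^4$. For any homotopy equivalence $M\to M'$, the exponents defined by $f_*(g_1)=h_1^m$ and $f_*(g_2)=h_2^n$ satisfy $n\equiv2m$. Its degree is thus congruent to $2m^2$, which is a square modulo $7$. Since $-1$ is not a square, the degree is $1$, and Proposition \ref{prop:Wh} covers all of them.

For the map $f$ of Example \ref{ex:count} we can take $(m,n)=(2,25)$. Lemma \ref{lem:f} gives $f_*[\sigma_{1,1}]=[\sigma_{2,25}]$. Straightening the path $\lambda$ turns this into the identity $f_*[\rho_{1,0}]=[\rho_{2,3}]$, which is obtained in \cite{Naef} by obstruction theory. By \eqref{eqn:tau} we have $\tau^{-1}=t-t^3+t^5$ modulo $7$. Since $\Delta[\sigma_{1,1}]=0$, formula \eqref{eqn:transf} becomes
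$$
\Delta[\sigma_{2,25}]=(3t+5t^3+2t^4+2t^5+5t^6)\frac{dt}{t}=(t^2-1)\,d\log\tau\qquad\text{in }\Omega^1_{t^2}.
$$

\section*{Appendix}
\subsection*{String product}
Let $x\in H_3(L_gM)$ and $\omega\in H_1(LM)$. The expression $x\star\omega$ in \eqref{eqn:transf} has the following meaning in \cite{Naef}. Push $\omega$ to $LM\times LM$ along $\gamma\mapsto(\gamma,\gamma^{-1})$, multiply by $x$ in the first factor, and subtract the product with $x$ in the second factor.

The string product multiplies the classes in $G$ and covers the intersection product of $M$. Evaluation is an isomorphism on $H_0$ and $H_1$ of each component. So in these degrees multiplication by $x$ is $\deg(x)$ times the identification of the homology of $L_aM$ with that of $L_{ga}M$. The form $\omega=a\frac{db}{b}$ is pushed to the class $(b,b)$ in the component $(a,a^{-1})$. The two products are then $\deg(x)$ times $(b,b)$, in the components $(ga,a^{-1})$ and $(a,ga^{-1})$ respectively. Hence
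$$
x\star\omega=\deg(x)\,(g-1)\,\omega\qquad\text{in }\Omega^1_g,
$$
which is the correction term of Proposition \ref{prop:Wh}.

\end{document}
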